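\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short existence proof for Cucker--Smale particles\\ in a shear thickening fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Mucha, Peszek and Pokorn\'y on global solutions, strong in the
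fluid part, to the kinetic Cucker--Smale equation coupled with a power-law fluid on $\T^3$, for
$p\ge\frac{11}{5}$ and large data. The approximate problem is one ordinary differential equation with
the exact energy balance, and the uniform bounds follow from one inequality $Y\le C(1+Y^{3/4})$.
We also correct the statement at the initial time: two of its bounds extend to $t=0$ if and only if
the initial velocity lies in $W^{1,p}$.
\end{abstract}

\section{Introduction}

The model of Cucker and Smale \cite{CS} describes agents that align their velocities with those of
their neighbours. If the agents are numerous and move in a viscous medium, one is led to a kinetic
equation coupled to a fluid equation by friction. For a Newtonian fluid, global weak solutions were
obtained in \cite{BDGM} without alignment and in \cite{BCHK} with it.

Our subject is the shear thickening case. The distribution $f(t,x,v)$ of the particles and the velocity
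$u(t,x)$ of the fluid, where $x\in\T^3=\R^3/\mathbb{Z}^3$ and $v\in\R^3$, solve
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\pa_t f+v\cdot\nabla_x f+\di_v\big[(F_{CS}(f)+u-v)f\big]&=0,\\
\pa_t u+(u\cdot\nabla)u+\nabla\pi-\di\tau(Du)&=G:=\int_{\R^3}(v-u)f\,dv,\\
\di u&=0 .
\end{aligned}\right.
\end{equation}
Here $F_{CS}$ is the alignment force, $Du$ is the symmetric gradient, and the stress $\tau$ grows like
$|Du|^{p-1}$. Mucha, Peszek and Pokorn\'y \cite{MPP} showed that for $p\geq\frac{11}{5}$ this system has
global solutions with a strong fluid part, whatever the size of the data. Later work on such systems
includes global weak solutions \cite{HKKP,CJW} and local strong solutions for smoother data \cite{KKK}.
For the linear Stokes system, Jin \cite{Jin} obtained global strong solutions through higher velocity
moments. We know of no second proof of the theorem of \cite{MPP}.

The proof in \cite{MPP} mollifies and truncates the drag force. It then applies Schauder's theorem on top
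of solvability results for the two separate equations. The regularization spoils the energy balance, so
the solution is first built on a short interval, by a nonlinear Gronwall lemma, and afterwards continued.
The drag force is estimated through interpolation of moments and a $p$-dependent Gagliardo--Nirenberg
inequality, with $p<3$ and $p\ge3$ as different cases.

Two observations remove all these steps. First, the Galerkin equations for $u$ and the equations for the
particle paths form a locally Lipschitz ODE in a Banach space. It needs no regularization and keeps the
energy balance, so it is solvable on all of $[0,T]$. Second, let $Y$ measure the squared norm of $u$ in
$L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x$ and let $\cR$ be the largest particle speed. Then
\begin{equation}\label{chain}
Y\le C\big(1+\|G\|_{L^2_tL^2_x}^2\big),\qquad
\|G\|_{L^2_tL^2_x}^2\le C\cR^3,\qquad
\cR\le C\big(1+Y^{1/4}\big).
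\end{equation}
Since $\frac34<1$, all three quantities are bounded. The argument is the same for every $p\ge\frac{11}{5}$,
and it quotes no existence theorem for either equation.

Each link of \eqref{chain} has a history. The first is the classical estimate for power-law fluids
\cite[Chapter 5]{MNRR}, which we reprove. The second compares $G$ with the energy dissipated by friction.
This is a familiar device for the Vlasov--Navier--Stokes system \cite{HMM,HMMM}. It presupposes a bound on
the particle density, for which reason \cite[Lemma 11.2]{Li} turns to moments instead. In the third link,
Agmon's inequality controls the $L^1_tL^\infty_x$ norm as in \cite{FGT}. The plan of bounding $\cR$ along
characteristics and absorbing the drag force into the fluid estimate comes from \cite{MPP}. The description of a
Vlasov equation by its paths is classical \cite{Dob}, and a Galerkin scheme combined with mollification is used
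in \cite{CJW}. What we add is the unregularized scheme for \eqref{sys} and the fact that \eqref{chain} closes.

The paper has the following plan. Section 2 states the result and explains a necessary correction at $t=0$.
Section 3 contains the proof, and Appendix A lists the textbook facts that it uses. One step, the bound on $\pa_tu$,
is obtained in \cite{MPP} by testing with $\pa_tu$. That test relies on a potential for $\tau$, which the usual
power laws have but the hypotheses of \cite{MPP} do not guarantee. Section 3 is complete for stresses with a
potential. Appendix B supplies this one step for the others, so that no assumption on $\tau$ is added.
The large-time behavior, also studied in \cite{MPP}, is not discussed here.

\section{Preliminaries}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q$ and $W^{k,q}$, and
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\T^3)$. The subscript $div$ marks spaces of
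divergence-free fields, and $B(R)\subset\R^3$ is the closed ball of radius $R$ about the origin. The positive
constants $c,C$ may depend on $T$ and on the data, but never on the approximation index $N$.

As in \cite{MPP}, $\tau$ is a differentiable map of the symmetric $3\times3$ matrices into themselves, with
\begin{align}
\tau(\xi):\xi&\ge c_1(|\xi|^2+|\xi|^p), & |\tau(\xi)|&\le c_2(1+|\xi|)^{p-1},\label{tau1}\\
\tau'(\eta)\xi:\xi&\ge c_3(1+|\eta|)^{p-2}|\xi|^2, & |\tau'(\eta)|&\le c_4(1+|\eta|)^{p-2}.\label{tau2}
\end{align}
The model case is $\tau(\xi)=(1+|\xi|)^{p-2}\xi$. The communication weight $\psi\ge0$ is bounded and Lipschitz,
and $|x-y|$ is the distance on $\T^3$. The alignment force is $F_{CS}(f)=a-bv$, where
\begin{equation}\label{ab}
a(t,x)=\int_{\T^3\times\R^3}\psi(|x-y|)\,v'f(t,y,v')\,dy\,dv',\qquad
b(t,x)=\int_{\T^3\times\R^3}\psi(|x-y|)f(t,y,v')\,dy\,dv'.
\end{equation}
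We abbreviate
\[
F:=a+u-(1+b)v,\qquad h:=G-(u\cdot\nabla)u .
\]

\subsection{Weak formulation}

Set
\[
\mathcal{H}_0:=C([0,T];L^2_{div})\cap L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2})\cap L^p(0,T;W^{1,3p}).
\]

\begin{defi}\label{def}
A pair $(f,u)$ is a \emph{solution} of \eqref{sys} with data $(f_0,u_0)$ if:
\begin{enumerate}
\item[(i)] $0\le f\in L^\infty((0,T)\times\T^3\times\R^3)$, and $f=0$ for $v$ outside a fixed ball. In particular,
the mass and all velocity moments of $f$ are bounded in time.
\item[(ii)] $u\in\mathcal{H}_0$, $u(0)=u_0$, and for every $\delta\in(0,T)$
\begin{equation}\label{reg}
\pa_tu\in L^2(\delta,T;L^2),\qquad u\in L^\infty(\delta,T;W^{1,p}).
\end{equation}
\item[(iii)] For every $\phi\in C^1_b([0,T)\times\T^3\times\R^3)$ that vanishes at $t=T$,
\begin{equation}\label{kin}
\int_0^T\!\!\int_{\T^3\times\R^3}f\,(\pa_t\phi+v\cdot\nabla_x\phi+F\cdot\nabla_v\phi)\,dx\,dv\,dt
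=-\int_{\T^3\times\R^3}f_0\,\phi(0)\,dx\,dv .
\end{equation}
\item[(iv)] For a.e.\ $t$ and all $\vp\in W^{1,p}_{div}$,
\begin{equation}\label{flu}
\langle\pa_tu,\vp\rangle+\langle\tau(Du),D\vp\rangle=\langle h,\vp\rangle .
\end{equation}
\end{enumerate}
The solution is \emph{regular up to $t=0$} if \eqref{reg} also holds for $\delta=0$.
\end{defi}

A solution that is regular up to $t=0$ meets every requirement of \cite[Definition 2.1]{MPP}.

\subsection{Main result}

\begin{theo}\label{main}
Let $p\ge\frac{11}{5}$ and $T>0$. Let $0\le f_0\in (L^1\cap L^\infty)(\T^3\times\R^3)$ vanish for $|v|>R$, and let
$u_0\in W^{1,2}_{div}(\T^3)$. Then \eqref{sys} has a solution with data $(f_0,u_0)$. This solution is regular up to
$t=0$ if and only if $u_0\in W^{1,p}(\T^3)$.
\end{theo}

\begin{rem}[The initial time]\label{nec}
In \cite[Theorem 2.1]{MPP}, regularity up to $t=0$ is asserted for all $u_0\in W^{1,2}_{div}$. This cannot hold.
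If $u\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,p})$, then $u(t_n)$ is bounded in $W^{1,p}$ for some $t_n\to0$, and so
$u_0\in W^{1,p}$. A shear flow $u_0=(\gamma(x_2),0,0)$ with $\gamma'\in L^2\setminus L^p$ is therefore a
counterexample. Theorem \ref{main} gives the whole conclusion of \cite{MPP} for all the data for which it can be
true. For the remaining data, only the two bounds \eqref{reg} are kept away from $t=0$.
\end{rem}

\section{Existence of solutions}

\subsection{Approximate system}

Let $E_N$ be the space of real divergence-free trigonometric polynomials of degree at most $N$ in each variable,
constants included. Let $u_0^N\in E_N$ be the Fej\'er mean of $u_0$. Then $u_0^N\to u_0$ in $L^2$, and
$\|u^N_0\|_{1,q}\le\|u_0\|_{1,q}$ for all $q$. We label the particles by their initial states
$z\in Q:=[0,1]^3\times B(R)$, and regard functions on $\T^3$ as periodic functions on $\R^3$.

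The unknowns are $u(t)\in E_N$ and $(X,V)(t)\in C(Q;\R^6)$, with $u(0)=u_0^N$ and $(X,V)(0,z)=z$. The equations are
\begin{equation}\label{ode}
\left\{
\begin{aligned}
&\dot X=V,\qquad \dot V=F(t,X,V),\\
&\langle\pa_tu+(u\cdot\nabla)u,\vp\rangle+\langle\tau(Du),D\vp\rangle
=\int_Q\big(V-u(X)\big)\cdot\vp(X)\,f_0\,dz\qquad(\vp\in E_N).
\end{aligned}\right.
\end{equation}
Here $F=a+u-(1+b)v$ with
\begin{equation}\label{abL}
a(t,x)=\int_Q\psi(|x-X|)\,Vf_0\,dz,\qquad b(t,x)=\int_Q\psi(|x-X|)\,f_0\,dz .
\end{equation}
We omit the index $N$ until Section \ref{conv}, and put
\[
\cD(t):=\int_Q|V-u(X)|^2f_0\,dz,\qquad \cR:=\max_{[0,T]\times Q}|V| .
\]

\begin{prop}\label{approx}
System \eqref{ode} has a solution on $[0,T]$, and
\begin{gather}
\sup_{t\le T}\Big(\|u\|_2^2+\int_Q|V|^2f_0\,dz\Big)+\int_0^T\big(\|\nabla u\|_p^p+\cD\big)\,dt\le C,\label{energy}\\
\cR\le C+\int_0^T\|u\|_\infty\,dt .\label{speed}
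\end{gather}
The image of the measure $f_0\,dz$ under $(X,V)(t)$ has a density $f(t)$ on $\T^3\times\R^3$, with
\begin{equation}\label{fbound}
0\le f\le C,\qquad f=0\ \text{ for }|v|>\cR .
\end{equation}
The pair $(f,u)$ satisfies \eqref{ab}, \eqref{kin}, and \eqref{flu} for $\vp\in E_N$.
\end{prop}

\begin{proof}
System \eqref{ode} is an autonomous ODE in the Banach space $E_N\times C(Q;\R^6)$, and its right-hand side is Lipschitz
on bounded sets. By the Picard--Lindel\"of theorem, the solution exists as long as it stays bounded.

Take $\vp=u$, and add the equation for $V$ multiplied by $Vf_0$ and integrated over $Q$. The convective term
vanishes, and the two drag terms add up to $-\cD$. By symmetry, the alignment term equals
\[
-\frac12\int_Q\int_Q\psi(|X(z)-X(z')|)\,|V(z)-V(z')|^2f_0(z)f_0(z')\,dz\,dz'\le0 .
\]
Hence
\[
\frac12\ddt\Big(\|u\|_2^2+\int_Q|V|^2f_0\,dz\Big)+\langle\tau(Du),Du\rangle+\cD\le0 ,
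\]
and \eqref{tau1} with Korn's inequality gives \eqref{energy} on the interval of existence. In particular
$|a|+b\le C$. Since $b\geq0$, we have $V\cdot\dot V\le(C+\|u\|_\infty)|V|$, which gives \eqref{speed}.
All norms on $E_N$ are equivalent, so $u$, $V$ and $X$ stay bounded, and the solution reaches $T$.

The map $(X,V)(t)$ is the flow of the field $(v,F)$, whose divergence is $-3(1+b)\ge-C$. Liouville's theorem
gives \eqref{fbound}. By the definition of $f$, formulas \eqref{abL} become \eqref{ab}, and the last integral in
\eqref{ode} is $\langle G,\vp\rangle$. Finally, \eqref{kin} follows by integrating
$\ddt\int_Q\phi(t,X,V)f_0\,dz$ over $(0,T)$.
\end{proof}

\subsection{Uniform estimates}

The quantity
\[
Y:=\sup_{t\le T}\|u\|_{1,2}^2+\int_0^T\big(\|u\|_{2,2}^2+\|\nabla u\|_{3p}^p\big)\,dt
\]
is finite for each $N$. The next lemma is the only place where the threshold $\frac{11}{5}$ matters.

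\begin{lem}\label{H1}
We have $Y\le C\big(1+\int_0^T\|G\|_2^2\,dt\big)$.
\end{lem}

\begin{proof}
Take $\vp=-\Delta u\in E_N$ in \eqref{flu} and integrate by parts. By \eqref{tau2} and $\di u=0$,
\begin{equation}\label{lap}
\frac12\ddt\|\nabla u\|_2^2+c_3I\le\|\nabla u\|_3^3+\|G\|_2\|\Delta u\|_2,\qquad
I:=\int_{\T^3}(1+|Du|)^{p-2}|\nabla Du|^2\,dx .
\end{equation}
Korn's inequality, and the embedding $W^{1,2}\subset L^6$ applied to $(1+|Du|)^{p/2}$, give
\[
\|\nabla^2u\|_2^2+\|\nabla u\|_{3p}^p\le C\big(I+1+\|\nabla u\|_p^p\big).
\]
Since $3\le p+\frac45$, the inequalities of H\"older and Young give, for any $\ve>0$,
\[
\|\nabla u\|_3^3\le1+\int_{\T^3}\big(|\nabla u|^2\big)^{\frac25}\big(|\nabla u|^p\big)^{\frac25}
\big(|\nabla u|^{3p}\big)^{\frac15}dx
\le1+\ve\|\nabla u\|_{3p}^p+C_\ve\|\nabla u\|_p^p\|\nabla u\|_2^2 .
\]
For small $\ve$, inequality \eqref{lap} thus becomes
\[
\ddt\|\nabla u\|_2^2+c\big(\|\nabla^2u\|_2^2+\|\nabla u\|_{3p}^p\big)
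\le C\big(1+\|\nabla u\|_p^p\big)\big(1+\|\nabla u\|_2^2\big)+C\|G\|_2^2 .
\]
By \eqref{energy}, the time integral of $1+\|\nabla u\|_p^p$ is bounded independently of $G$. The linear Gronwall
lemma finishes the proof.
\end{proof}

\begin{prop}\label{unif}
We have $Y+\cR+\sup_{t\le T}\|G\|_2+\|h\|_{L^4(0,T;L^2)}\le C$.
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{fbound},
\[
|G|^2\le\int_{\R^3}f\,dv\int_{\R^3}|v-u|^2f\,dv\le C\cR^3\int_{\R^3}|v-u|^2f\,dv .
\]
Integration in $x$ gives $\|G\|_2^2\le C\cR^3\cD$. So \eqref{energy} and Lemma \ref{H1} imply
\[
Y\le C(1+\cR^3).
\]
In the other direction, \eqref{speed}, Agmon's inequality and \eqref{energy} imply
\[
\cR\le C+C\Big(\int_0^T\|u\|_{1,2}\,dt\Big)^{\frac12}\Big(\int_0^T\|u\|_{2,2}\,dt\Big)^{\frac12}
\le C\big(1+Y^{\frac14}\big).
\]
Therefore $Y\le C(1+Y^{3/4})$, which bounds $Y$ and then $\cR$. It follows that $\|G\|_2\le C(1+\|u\|_2)\le C$ and
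$\|(u\cdot\nabla)u\|_2\le\|u\|_\infty\|\nabla u\|_2\le C\|u\|_{2,2}^{1/2}$, whence the bound on $h$.
\end{proof}

\subsection{Convergence of the approximate solutions}\label{conv}

We restore the index $N$ and pass to subsequences without comment.

\emph{The velocity.} The orthogonal projection onto $E_N$ is a contraction in $W^{3,2}\subset W^{1,\infty}$. Hence
\eqref{flu} gives $\|\pa_tu^N\|_{-3,2}\le C(\|h^N\|_2+\|\tau(Du^N)\|_1)$, and the right-hand side is bounded in
$L^{p'}(0,T)$, where $p'=\frac{p}{p-1}$. By the Aubin--Lions lemma, $u^N\to u$ in $C([0,T];L^2)$. The bound on $Y$
shows that $u\in\mathcal{H}_0$ and, by interpolation, that $u^N\to u$ in $L^2(0,T;W^{1,2})$. Clearly $u(0)=u_0$.
We may assume that $Du^N\to Du$ a.e. Being bounded in $L^{p'}((0,T)\times\T^3)$, the stresses $\tau(Du^N)$ then
converge weakly in that space to $\tau(Du)$.

\emph{The particles.} The functions $f^N$ are uniformly bounded and vanish for $v$ outside a fixed ball $B$.
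So $f^N\to f$ weakly$^*$ in $L^\infty$, and $f$ satisfies (i). We have $|\dot X^N|\le C$ and
$\int_Q|\dot V^N|f_0\,dz\le C(1+\|u^N\|_1)\le C$. By \eqref{abL}, $a^N$ and $b^N$ are therefore bounded and uniformly
Lipschitz in $(t,x)$, and we may assume that they converge uniformly. By the weak$^*$ convergence of $f^N$,
their limits are given by \eqref{ab} for a.e.\ $t$. Thus $F^N\to F$ strongly in $L^2((0,T)\times\T^3\times B)$,
and \eqref{kin} passes to the limit. This is (iii).

\emph{The fluid equation.} The same convergences give $G^N\to G$ weakly in $L^2((0,T)\times\T^3)$ and
$(u^N\cdot\nabla)u^N\to(u\cdot\nabla)u$ in $L^1((0,T)\times\T^3)$. So \eqref{flu} holds in the sense of distributions
on $(0,T)$ for every $\vp\in\bigcup_NE_N$. This union contains a countable dense subset of $W^{1,p}_{div}$.
Consequently (iv) holds as soon as $\pa_tu\in L^2(\delta,T;L^2)$ for all $\delta>0$.

\subsection{Regularity in time}

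\begin{prop}\label{time}
The limit $u$ satisfies \eqref{reg} for every $\delta>0$, and also for $\delta=0$ if $u_0\in W^{1,p}$.
\end{prop}

\begin{proof}
Here we treat $\tau=\nabla U$ with $U(0)=0$. Stresses without a potential are treated in Appendix B.
By \eqref{tau1}, $c|\xi|^p\le U(\xi)\le C(1+|\xi|)^p$. The test function $\vp=\pa_tu^N$ gives
\[
\|\pa_tu^N\|_2^2+2\ddt\int_{\T^3}U(Du^N)\,dx\le\|h^N\|_2^2 .
\]
If $u_0\in W^{1,p}$, we integrate in time and use Proposition \ref{unif} and Korn's inequality. This bounds $\pa_tu^N$ in
$L^2(0,T;L^2)$ and $u^N$ in $L^\infty(0,T;W^{1,p})$. In general we multiply by $t$ before integrating, and obtain from
\eqref{energy}
\[
\int_0^Tt\|\pa_tu^N\|_2^2\,dt+\sup_{t\le T}\,t\|\nabla u^N\|_p^p\le C+C\int_0^T\!\!\int_{\T^3}U(Du^N)\,dx\,dt\le C .
\]
All these bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Section \ref{conv} and Proposition \ref{time} give (i)--(iv), and regularity up to $t=0$ when $u_0\in W^{1,p}$.
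The converse was shown in Remark \ref{nec}.
\end{proof}

\appendix
\section{Standard tools}

Section 3 uses the following facts.

\begin{enumerate}
\item \emph{Korn's inequality} (see \cite{MNRR}). On $\T^3$, $\|\nabla\vp\|_q\le C_q\|D\vp\|_q$ for $1<q<\infty$.

\item \emph{Agmon's inequality.} On $\T^3$, $\|\vp\|_\infty\le C\|\vp\|_{1,2}^{1/2}\|\vp\|_{2,2}^{1/2}$.

\item \emph{The Aubin--Lions lemma} \cite[Corollary 4]{Sim}. A sequence bounded in $L^\infty(0,T;W^{1,2})$, with time
derivatives bounded in $L^r(0,T;W^{-3,2})$ for some $r>1$, is relatively compact in $C([0,T];L^2)$.

\item \emph{Liouville's theorem.} Let a continuous vector field be locally Lipschitz in the phase variable, with at most
linear growth and with divergence at least $-C$. Then its flow carries $f_0\,dz$ to a measure with density at most
$e^{Ct}\|f_0\|_\infty$. For smooth fields this is the formula for the Jacobian. The Lipschitz case follows by mollifying
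the field, since the bound on the divergence is kept and the flows converge locally uniformly.
\end{enumerate}

Appendix B uses two more, valid for periodic $\gamma\in L^p(\T^3)$ and $1<p<\infty$; see \cite{Gra,Ste}. For a kernel
$\kappa$ on $\R^3$ we write $\kappa_j(y)=2^{3j}\kappa(2^jy)$.

\begin{enumerate}
\item[5.] \emph{The maximal theorem.} If $\kappa\geq0$ is radial, decreasing and integrable, then
$\|\sup_{j\ge0}\kappa_j*|\gamma|\,\|_p\le C\|\gamma\|_p$.

\item[6.] \emph{The Littlewood--Paley inequality.} If $\hat\kappa\in C_c^\infty(\R^3\setminus\{0\})$, then
$\|(\sum_{j\ge0}|\kappa_j*\gamma|^2)^{1/2}\|_p\le C\|\gamma\|_p$.
\end{enumerate}

\section{Stress tensors without a potential}

We prove Proposition \ref{time} under \eqref{tau1} and \eqref{tau2} alone. For fractional time regularity without a
potential see \cite{BKP}, where the test function $u-u_0$ also appears. In the spirit of nonlinear interpolation
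\cite{Tar}, we measure the datum by
\[
K(t):=\inf_g\big(\|u_0-g\|_2+t\,\cN(g)\big),\qquad \cN(g):=\big\|(1+|\nabla g|)^{p-2}\nabla^2g\big\|_2 ,
\]
where $g$ runs over smooth divergence-free fields. The function $K$ is nondecreasing, and $K\le\|u_0\|_2$.
The first lemma uses a time-weighted functional with a mixed term, as in \cite{Her}.

\begin{lem}\label{smooth}
For a.e.\ $t\in(0,T)$ we have $t\|\pa_tu(t)\|_2\le C\big(K(t)+t^{3/4}\big)$.
\end{lem}

\begin{proof}
We work with the approximate solution and omit $N$. Fix $g\in E_N$; no constant will depend on $g$. Put $w=\pa_tu$, which
is Lipschitz in time, and
\[
e=u-g,\qquad \Gamma=\|h\|_2+\cN(g),\qquad
\|\vp\|_*^2=\|\vp\|_2^2+\int_{\T^3}(1+|Du|)^{p-2}|D\vp|^2\,dx .
\]
Then $\|\vp\|_{1,2}\le C\|\vp\|_*$ and $\|w\|_3^2\le C\|w\|_2\|w\|_*$. For fixed $\vp\in E_N$, differentiation along
the paths gives
\begin{align*}
\ddt\langle h,\vp\rangle={}&\int_{\T^3\times\R^3}\big[(F-w-(v\cdot\nabla)u)\cdot\vp
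+(v-u)\cdot(v\cdot\nabla)\vp\big]f\,dx\,dv\\
&+\langle w\otimes u+u\otimes w,\nabla\vp\rangle .
\end{align*}
By \eqref{fbound} and Proposition \ref{unif}, its modulus is at most $C(1+\|w\|_3)\|\vp\|_{1,2}$. Differentiate
\eqref{flu} in time, and then take $\vp=w$ and $\vp=e$. By \eqref{tau2} and Young's inequality,
\begin{equation}\label{B1}
\ddt\|w\|_2^2\le-c\|w\|_*^2+C(1+\|w\|_2^2),\qquad
|\langle\pa_tw,e\rangle|\le C(1+\|w\|_*)\|e\|_* .
\end{equation}

Next, $(\tau(\xi)-\tau(\eta)):(\xi-\eta)\ge c(1+|\xi|)^{p-2}|\xi-\eta|^2$. To see this, integrate \eqref{tau2} along the
segment from $\eta$ to $\xi$, and note that the matrices on the quarter next to the larger endpoint have norm at least
$|\xi|/2$. Also $\|\di\tau(Dg)\|_2\le C\cN(g)$. So \eqref{flu} with $\vp=e$ gives
\begin{equation}\label{B2}
\langle w,e\rangle\le-c\|e\|_*^2+C\|e\|_2^2+C\Gamma\|e\|_2 .
\end{equation}

Let $L=\ve t^2\|w\|_2^2-t\langle w,e\rangle+M\|e\|_2^2$. As $\pa_te=w$,
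\[
L'=(2\ve-1)t\|w\|_2^2+\ve t^2\ddt\|w\|_2^2-t\langle\pa_tw,e\rangle+(2M-1)\langle w,e\rangle .
\]
Fix $\ve$ with $\ve(2+CT)\le1$, where $C$ is the constant in \eqref{B1}. Then \eqref{B1} and Young's inequality give
\[
L'\le Ct^2+C\|e\|_*^2+(2M-1)\langle w,e\rangle ,
\]
with constants independent of $M$. Now fix $M$ so large that \eqref{B2} absorbs the term $C\|e\|_*^2$ and that
$L\ge\frac\ve2t^2\|w\|_2^2+\|e\|_2^2$. Then $\Lambda=(L+t^2)^{1/2}$ satisfies $\Lambda'\le C(\Lambda+1+\Gamma)$.
Proposition \ref{unif} gives $\int_0^t\|h\|_2\,ds\le Ct^{3/4}$, so by Gronwall's lemma
\[
t\|\pa_tu^N(t)\|_2\le C\big(\|u_0^N-g\|_2+t\,\cN(g)+t^{3/4}\big).
\]
Let $N\to\infty$ with $g$ fixed. Then take the infimum over a countable subset of $\bigcup_NE_N$ that is $C^2$-dense among
smooth divergence-free fields.
\end{proof}

For the second lemma we smooth $u_0$ at a length $r$ that depends on the point. The length is chosen by the intrinsic
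scaling $r^2\approx t|\nabla u_0|^{p-2}$ of degenerate parabolic equations \cite{DiB}.

\begin{lem}\label{Kfun}
If $u_0\in W^{1,p}_{div}$, then $\int_0^\infty K(t)^2t^{-2}\,dt<\infty$.
\end{lem}

\begin{proof}
Let $\beta$ be a smooth radial function, supported in the open unit ball and equal to $1$ near the origin. Let $S_j$ be
the Fourier multiplier $\beta(2^{-j}k)$, $k\in\mathbb{Z}^3$. For $j\ge0$ put
\[
A_j=(-\Delta)^{-1}\curl(S_{j+1}-S_j)u_0,\qquad s_j=\sum_{m=0}^32^{(2-m)j}|\nabla^mA_j|,\qquad
\sigma_j=\sum_{i\ge0}2^{-|i-j|}s_i .
\]
Then $\curl A_j=(S_{j+1}-S_j)u_0$. The entries of $2^{(2-m)j}\nabla^mA_j$ are sums of convolutions of entries of
$\nabla u_0$ with kernels $\kappa_j$ as in fact 6. Hence $\sum_j\sigma_j^2\le9\sum_js_j^2\in L^{p/2}(\T^3)$.

Let $\theta=\frac1{p-2}$ and $P(y)=(1+|y|^2)^{-(3+\theta)/2}$, and put
\[
\lambda_j=P_j*(1+|\nabla u_0|),\qquad \mu_j=4^j\lambda_j^{p-2}.
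\]
By fact 5, $\lambda:=\sup_j\lambda_j\in L^p(\T^3)$. Every Schwartz kernel is bounded by a multiple of $P$. Moreover,
$2^{-\theta}P_j\le P_{j+1}\le8P_j$ and $|\nabla^mP_j|\le C_m2^{mj}P_j$. Therefore
\begin{equation}\label{B3}
1+|\nabla S_ju_0|+s_j\le C\lambda_j,\qquad 2\mu_j\le\mu_{j+1}\le C\mu_j,\qquad
|\nabla^m\mu_j|\le C_m2^{mj}\mu_j .
\end{equation}
Take a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $0<t\le t_0:=1/\|\mu_0\|_\infty$ define
\[
g_t=S_0u_0+\curl\sum_{j\ge0}\chi(t\mu_j)A_j .
\]
The sum is finite, so $g_t$ is smooth and divergence-free. By \eqref{B3}, $|\nabla^m[\chi(t\mu_j)]|\le C_m2^{mj}$.

Given $(t,x)$, let $J\ge1$ be the first index with $t\mu_J(x)>1$. By \eqref{B3}, $t\mu_J(x)\le C$, and $t\mu_j(x)>2$
for $j>J$. So at the point $x$, the field $g_t$ and all its derivatives agree with those of
$S_Ju_0+\curl(\chi(t\mu_J)A_J)$. For a.e.\ $x$ this gives
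\begin{gather*}
|g_t-u_0|\le C\sum_{i\ge J}2^{-i}s_i\le C2^{-J}\sigma_J,\qquad 1+|\nabla g_t|\le C\lambda_J,\\
|\nabla^2g_t|\le C\sum_{i\le J}2^is_i\le C2^J\sigma_J .
\end{gather*}
Since $t^{-1}<\mu_J$, we get
\[
t^{-2}|g_t-u_0|^2+(1+|\nabla g_t|)^{2p-4}|\nabla^2g_t|^2\le C4^{-J}\mu_J^2\sigma_J^2 .
\]
For fixed $x$, the times at which $J=j$ lie in $(0,C/\mu_j(x)]$. Integrating first in $t$ and then in $x$, we find
\[
\int_0^{t_0}\frac{K(t)^2}{t^2}\,dt\le C\int_{\T^3}\sum_j4^{-j}\mu_j\sigma_j^2\,dx
\le C\|\lambda\|_p^{p-2}\Big\|\sum_j\sigma_j^2\Big\|_{p/2}<\infty .
\]
The integral over $(t_0,\infty)$ is finite because $K$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{time} for general $\tau$]
Lemma \ref{smooth} gives $\|\pa_tu\|_2\le C/t$. This is the first half of \eqref{reg} for $\delta>0$, so (iv) holds by
Section \ref{conv}. For $g\in W^{1,p}_{div}$ take $\vp=u(t)-g$ in \eqref{flu}. Since $h\in L^\infty(0,T;L^{3/2})$ and
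$u\in L^\infty(0,T;L^3)$, we obtain from \eqref{tau1} and the inequalities of Korn and Young
\begin{equation}\label{B4}
\|\nabla u(t)\|_p^p\le C\big(1+\|g\|_{1,p}^p+\|\pa_tu(t)\|_2\|u(t)-g\|_2\big)\qquad\text{for a.e.\ }t .
\end{equation}
The choice $g=0$ gives the second half of \eqref{reg} for $\delta>0$.

Now let $u_0\in W^{1,p}$. Lemmas \ref{smooth} and \ref{Kfun} give $\pa_tu\in L^2(0,T;L^2)$, and hence
$\|u(t)-u_0\|_2\le Ct^{1/2}$. As $K$ is nondecreasing, $K(t)^2/t\le\int_t^\infty K(s)^2s^{-2}\,ds\le C$. So Lemma
\ref{smooth} also gives $\|\pa_tu(t)\|_2\le Ct^{-1/2}$. Inequality \eqref{B4} with $g=u_0$ now shows that
$u\in L^\infty(0,T;W^{1,p})$.
\end{proof}

\end{document}
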